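\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Ps}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\hS}{\widehat S}
\newcommand{\hT}{\widehat T}
\newcommand{\hR}{\widehat R}
\newcommand{\bN}{\overline N}

\title{Distributive laws for theories with arbitrary arities}
\author{Claude}
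\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng showed that distributive laws between finitary monads on sets can be described in terms of their Lawvere theories, using profunctors or factorisation systems. We extend this to enriched theories with arbitrary arities, in the sense of Bourke and Garner. The two factors behave differently: the inner monad need only be nervous, while the outer one should have arities. The latter condition is also necessary, provided that the unit of the base is terminal and the initial object is an arity. Without it, distinct distributive laws can have the same composite theory, even for finitely presented monads on sets and arbitrarily large bounds on the arities. For ordinary Lawvere theories we prove a converse to Cheng's result on composites: the two classes of any factorisation system over the finite sets are themselves Lawvere theories.
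\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A distributive law $ST\to TS$ makes the composite of two monads into a monad \cite{beck}; we call $S$ the \emph{inner} and $T$ the \emph{outer} monad. For finitary monads on $\Set$, Cheng \cite{cheng} proved that such a law can be described using only the two Lawvere theories. It amounts to a distributive law between the theories regarded as monads in profunctors, or to a factorisation system over the category of finite sets. The resulting composite is again a Lawvere theory, namely that of $TS$. A syntactic form of this correspondence is developed in \cite{ps,rzhe}, and underlies the no-go theorems of \cite{zm}.

Among the directions proposed at the end of \cite{cheng} is an extension to more general kinds of theory. Bourke and Garner \cite{bg} have since given a correspondence between monads and theories which, for fixed arities, is the largest possible. The arities form any small dense subcategory of a locally presentable enriched category, and the monads that correspond to theories are called \emph{nervous}. They include the \emph{monads with arities} of \cite{weber,bmw}, but there are others; even the monad for involutive graphs fails to have the linear graphs as arities. The strongest extension one could ask for is that Cheng's theorem should hold for any two nervous monads.

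One part of this is formal, and we do not claim it as new. Functors that respect the arities embed fully and monoidally in profunctors; see \cite[Section 2]{bmw}, and \cite{lw} for enriched systems of arities that are eleutheric. So Cheng's argument applies when \emph{both} monads have arities. For nervous monads it breaks down, because passing to profunctors does not preserve composition. We prove the following.

\begin{enumerate}
\item The correspondence holds whenever the inner monad is nervous and the outer monad has arities. It suffices for the outer monad to have arities at the objects underlying algebras of the inner one. The composite is then nervous (Theorem~\ref{main}).
\item Suppose that the unit of the base of enrichment is terminal, that finite coproducts exist, and that the initial object is an arity, all as for Lawvere theories. Then a nervous monad satisfies the correspondence with every nervous inner monad \emph{if and only if} it has arities (Corollary~\ref{iff}). There is also an exact criterion for a fixed pair (Theorem~\ref{necessary}).
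\item For general nervous monads the extension is false, and neither kind of law implies the existence of the other. Moreover the theories can lose the law altogether. There are two monads on $\Set$, finitely presented using two variables, such that for every $n\geq2$ two distinct laws have the same components and the same composite theory in arities at most $n$ (Theorem~\ref{invisible}).
\item In Cheng's original setting the hypothesis on the factors is redundant. If a Lawvere theory has a factorisation system over the finite sets, then both classes are automatically Lawvere theories (Theorem~\ref{converse}).
\end{enumerate}

The proof of (1) goes through liftings to algebras, and ends with the argument used for the nerve theorem in \cite{bmw}. Raynor \cite{raynor} has previously obtained nerve theorems for particular composite monads by finding arities for a lifted monad. Lobbia \cite{lobbia} studies distributive laws between a relative monad and a monad that restricts to the arities; neither of our monads is assumed to restrict in this way.

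Sections~\ref{theories} and~\ref{laws} collect the background on theories and on distributive laws. Section~\ref{comparison} contains the comparison theorem, and Section~\ref{necessity} its converse. The counterexamples are in Section~\ref{nonexamples}. In Section~\ref{decomp} we return to Lawvere theories, and Section~\ref{future} records what is left open.

\section{Theories and nervous monads}\label{theories}

This section fixes notation and recalls material from \cite{bmw,bg}.

Let $\V$ be a complete and cocomplete symmetric monoidal closed category. Categories, functors, monads and natural transformations are enriched in $\V$. Fix a category $\E$ and a small full subcategory $\A$, whose objects $a,b,c,\dots$ we call \textbf{arities}. Put $\Ps=[\A\op,\V]$ and define
\[N\colon\E\to\Ps,\qquad (NX)(a)=\E(a,X).\]
We assume that $\A$ is \textbf{dense}, that is, $N$ is fully faithful. A presheaf isomorphic to some $NX$ is a \textbf{nerve}. The nerves $Na$ are the representables.

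Profunctors $\A\op\otimes\A\to\V$ compose by the formula
\[(M\otimes M')(b,a)=\int^{c}M(b,c)\otimes M'(c,a).\]
They act on presheaves by the same formula. This identifies them, monoidally, with the cocontinuous endofunctors of $\Ps$.

\begin{definition}
A \textbf{pretheory} is a monad on $\A$ in profunctors, or equivalently an identity-on-objects functor $\A\to\cS$. It is a \textbf{theory} if each presheaf $\cS(-,a)$ on $\A$ is a nerve.
\end{definition}

A monad $S$ on $\E$ has a theory $\cS$, with $\cS(b,a)=\E(b,Sa)$ and Kleisli composition. We write $\hS$ for the corresponding cocontinuous monad on $\Ps$; its algebras are the presheaves on $\cS$. There is a natural map $\kappa^S\colon\hS N\to NS$ with components
\[\int^c\E(b,Sc)\otimes\E(c,X)\longrightarrow\E(b,SX),\qquad (f,g)\longmapsto Sg\circ f.\]
By the Yoneda lemma $\kappa^S_a$ is invertible for every arity $a$. The definition of Kleisli composition gives
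\begin{equation}\label{monadfunctor}
\kappa^S\circ\hat\eta N=N\eta,\qquad
\kappa^S\circ\hat\mu N=N\mu\circ\kappa^SS\circ\hS\kappa^S.
\end{equation}
Thus $(N,\kappa^S)$ is a monad functor in the sense of \cite{street}, and it induces a functor on algebras
\[\bN\colon\E^S\to\Ps^{\hS},\qquad (X,\alpha)\longmapsto(NX,\,N\alpha\circ\kappa^S_X).\]

\begin{definition}
The monad $S$ is \textbf{nervous} if $\bN$ is fully faithful and its essential image consists of the $\hS$-algebras whose underlying presheaf is a nerve. It \textbf{has arities} if $\kappa^S$ is invertible.
\end{definition}

If $S$ is nervous, every $\hS$-algebra structure on $NX$ comes from exactly one $S$-algebra structure on $X$. For existence, transport a structure along an isomorphism; for uniqueness, apply fullness of $\bN$ to the identity of $NX$.

\begin{lemma}[{\cite[Proposition 1.3]{bmw}}]\label{transport}
Let $(F,\rho)$ be a monad functor from $(\mathcal C,R)$ to $(\mathcal D,R')$, with $F$ fully faithful and $\rho\colon R'F\to FR$ invertible. The induced functor $\mathcal C^R\to\mathcal D^{R'}$ is fully faithful. Its essential image consists of the algebras whose underlying object is in the essential image of $F$.
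\end{lemma}

The reason, valid for any $\V$, is that $R'$ restricts to the essential image of $F$, where $\rho$ identifies it with $R$. In particular a monad with arities is nervous. The next observation goes in the other direction.

\begin{lemma}\label{nerveiso}
If $T$ is nervous and $\hT NX$ is a nerve, then $\kappa^T_X$ is invertible.
\end{lemma}

\begin{proof}
The map $\kappa^T_X$ is the homomorphism from the free algebra $\hT NX$ to $\bN(TX)$ that extends $N\eta_X$. For any $T$-algebra $Z$, precomposition with it is the bijection
\[\Ps^{\hT}(\bN(TX),\bN Z)\cong\E^T(TX,Z)\cong\E(X,Z)\cong\Ps^{\hT}(\hT NX,\bN Z).\]
Both $\hT NX$ and $\bN(TX)$ lie in the essential image of $\bN$, so the Yoneda lemma applies in that full subcategory.
\end{proof}

\begin{theorem}[Bourke--Garner \cite{bg}]\label{bgthm}
If $\V$ and $\E$ are locally presentable, then $S\mapsto\cS$ is an equivalence between nervous monads and theories. The nervous monads are the colimits, among all monads, of free monads on signatures with arities in $\A$.
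\end{theorem}

\begin{examples}\label{exs}
\leavevmode
\begin{enumerate}
\item Let $\F\subset\Set$ consist of the finite cardinals. A pretheory is a theory when $\cS(m,n)\cong\cS(1,n)^m$ canonically, that is, when $\cS\op$ is a Lawvere theory. Thus our arrows point the opposite way to those of \cite{cheng}. The nervous monads are the finitary ones, and they all have arities.
\item The arities are \textbf{eleutheric} \cite{lw,lwp} if $\int^c\E(-,Fc)\otimes\E(c,X)$ is a nerve for every functor $F\colon\A\to\E$ and every $X$. Then every nervous monad has arities, by Lemma~\ref{nerveiso}. This covers, for instance, Power's enriched Lawvere theories.
\item Let $\F_n\subset\Set$ have objects $0,\dots,n$, where $n\geq1$. By Theorem~\ref{bgthm}, a monad presented by operations of arity at most $n$ and equations in at most $n$ variables is nervous for $\F_n$.
\item Let $\Delta_0$ consist of the linear graphs $[n]=(0\to\dots\to n)$ in the category of directed graphs. The free category monad has arities \cite{weber}. The monad for involutive graphs is nervous but does not have arities \cite[Proposition 48]{bg}.
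\end{enumerate}
\end{examples}

\section{Distributive laws and factorisation systems}\label{laws}

We now recall the three structures to be compared. The first definition makes sense in any bicategory.

\begin{definition}
A \textbf{distributive law} of a monad $S$ over a monad $T$ is a 2-cell $\lambda\colon ST\to TS$ such that
\begin{align*}
\lambda\circ\eta^ST&=T\eta^S, & \lambda\circ\mu^ST&=T\mu^S\circ\lambda S\circ S\lambda,\\
\lambda\circ S\eta^T&=\eta^TS, & \lambda\circ S\mu^T&=\mu^TS\circ T\lambda\circ\lambda T.
\end{align*}
\end{definition}

\begin{theorem}[Beck \cite{beck}, Street \cite{street}]\label{beckthm}
For monads on a $\V$-category $\E$, distributive laws of $S$ over $T$ correspond bijectively to liftings of $T$ to a monad $T'$ on $\E^S$. The action on $T'(X,\alpha)$ is $T\alpha\circ\lambda_X$. Conversely, if $\xi_X$ is the action on $T'(SX,\mu^S_X)$, then $\lambda_X=\xi_X\circ ST\eta^S_X$. The functor $TS$ becomes a monad with multiplication $\mu^T_{SX}\circ T\xi_X$, and $\E^{TS}\cong(\E^S)^{T'}$.
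\end{theorem}

The next two definitions are Cheng's, with $\A$ in place of $\F$.

\begin{definition}
A \textbf{distributive law of pretheories}, of $\cS$ over $\cT$, is a distributive law $\ell\colon\cS\otimes\cT\to\cT\otimes\cS$ in profunctors. We also regard it as a law between the corresponding cocontinuous monads on $\Ps$.
\end{definition}

\begin{definition}
A \textbf{factorisation system over $\A$} on a pretheory $\cU$ is a pair of maps of pretheories $\cS\to\cU\leftarrow\cT$ such that composition induces isomorphisms
\[\int^c\cT(b,c)\otimes\cS(c,a)\cong\cU(b,a).\]
\end{definition}

For $\V=\Set$ this says that each arrow of $\cU$ is an arrow of $\cT$ followed by an arrow of $\cS$, uniquely up to zigzags in $\A$. We do not require the two functors to be faithful.

Laws of $\cS$ over $\cT$ correspond to isomorphism classes of factorisation systems with these two factors. A law gives $\cU=\cT\otimes\cS$, and a factorisation system gives the law $\cS\otimes\cT\to\cU\cong\cT\otimes\cS$. This is Beck's description of laws by their composites, applied in profunctors as in \cite{rw,lack,cheng}. It therefore remains to compare laws of theories with laws of monads.

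\section{Comparison}\label{comparison}

Let $S$ and $T$ be monads on $\E$. We first say what it means for a law of theories to match a law of monads. For a word $w$ in these monads, let $\widehat w$ be the same word in $\hS$ and $\hT$. Define $\theta^w\colon\widehat wN\to Nw$ to be the identity for the empty word, $\kappa$ for a single letter, and in general
\[\theta^{vw}=\theta^vw\circ\widehat v\,\theta^w.\]

\begin{definition}
A transformation $\widehat\varphi\colon\widehat w\to\widehat{w'}$ \textbf{covers} $\varphi\colon w\to w'$ if
\[\theta^{w'}\circ\widehat\varphi N=N\varphi\circ\theta^w.\]
\end{definition}

\begin{lemma}\label{cover}
\leavevmode
\begin{enumerate}
\item The units and multiplications of $\hS,\hT$ cover those of $S,T$. Covering is preserved by composition and by whiskering on either side.
\item If $\theta^{w'}_a$ is invertible for every arity $a$, then each $\varphi\colon w\to w'$ is covered by exactly one transformation.
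\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is \eqref{monadfunctor}, and the case of composition is immediate. For whiskering, naturality of $\theta^v$ and of $\widehat\varphi$ gives
\begin{align*}
\theta^{vw'}\circ\widehat v\widehat\varphi N&=\theta^vw'\circ\widehat vN\varphi\circ\widehat v\theta^w=Nv\varphi\circ\theta^{vw},\\
\theta^{w'v}\circ\widehat\varphi\,\widehat vN&=\theta^{w'}v\circ\widehat\varphi Nv\circ\widehat w\theta^v=N\varphi v\circ\theta^{wv}.
\end{align*}
For (2), the covering equation at the arities defines $\widehat\varphi$ uniquely on representables, and hence everywhere by cocontinuity. It then holds at every $X$, because both sides are natural and $\widehat wNX\cong\int^a\E(a,X)\otimes\widehat wNa$.
\end{proof}

\begin{definition}
We say that $T$ \textbf{has arities on $S$-algebras} if $\kappa^T_X$ is invertible whenever $X$ underlies an $S$-algebra.
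\end{definition}

Such an $X$ is a retract of $SX$, so it is enough to check this for free algebras. A monad with arities satisfies the condition for every $S$.

\begin{theorem}\label{main}
Let $S$ be nervous, and let $T$ have arities on $S$-algebras. Then:
\begin{enumerate}
\item[(a)] Covering is a bijection between distributive laws $\lambda$ of $S$ over $T$ and distributive laws $\ell$ of $\cS$ over $\cT$.
\item[(b)] If $\ell$ covers $\lambda$, the maps $\theta^{TS}_a$ form an isomorphism from the composite pretheory $\cT\otimes\cS$ to the theory of the composite monad $TS$. In particular the composite is a theory.
\item[(c)] The composite monad $TS$ is nervous.
\end{enumerate}
\end{theorem}

Note that $\theta^{ST}$ need not be invertible, even at the arities. So we cannot recover $\lambda$ from $\ell$ by conjugation, and we use algebras instead.

\begin{proof}
\emph{From monads to theories.} The map $\theta^{TS}_a=\kappa^T_{Sa}\circ\hT\kappa^S_a$ is invertible. By Lemma~\ref{cover}(2), a law $\lambda$ is covered by a unique $\ell\colon\hS\hT\to\hT\hS$. By Lemma~\ref{cover}(1), the two sides of each axiom for $\ell$ cover the two sides of that axiom for $\lambda$. They have codomain $\hT\hS$, so they are equal by uniqueness. Thus $\ell$ is a distributive law.

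Let $T'$ and $\hT'$ be the liftings given by $\lambda$ and $\ell$. For an $S$-algebra $(X,\alpha)$ we have
\begin{align*}
\kappa^T_X\circ\hT(N\alpha\circ\kappa^S_X)\circ\ell_{NX}
&=NT\alpha\circ\theta^{TS}_X\circ\ell_{NX}\\
&=N(T\alpha\circ\lambda_X)\circ\kappa^S_{TX}\circ\hS\kappa^T_X.
\end{align*}
Since $\kappa^T_X$ is invertible, this says that
\begin{equation}\label{key}
\kappa^T_X\colon\hT'\bN X\longrightarrow\bN T'X\quad\text{is an isomorphism of $\hS$-algebras.}
\end{equation}

\emph{Injectivity.} By \eqref{key}, $\ell$ determines the $\hS$-algebra structure of $\bN T'X$. As $S$ is nervous, it determines the $S$-algebra structure of $T'X$. So it determines $\lambda$, by Theorem~\ref{beckthm}.

\emph{Surjectivity.} Let $\ell$ be any law of $\cS$ over $\cT$, with lifting $\hT'$. For an $S$-algebra $X$, transport the structure of $\hT'\bN X$ along $\kappa^T_X$ to $NTX$. As $S$ is nervous, this comes from a unique $S$-algebra $T'X$ with underlying object $TX$. Thus \eqref{key} holds by construction. Define $T'$ on homs by
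\[\E^S(X,Y)\to\Ps^{\hS}(\hT'\bN X,\hT'\bN Y)\cong\Ps^{\hS}(\bN T'X,\bN T'Y)\cong\E^S(T'X,T'Y).\]
This lies over the action of $T$ on homs, by naturality of $\kappa^T$. The forgetful functor is monic on homs, so $T'$ is a functor lifting $T$.

Since $TX$ now underlies an $S$-algebra, \eqref{key} also applies to $\kappa^T_{TX}$. By \eqref{monadfunctor},
\[N\eta^T_X=\kappa^T_X\circ\hat\eta^T_{NX},\qquad
N\mu^T_X=\kappa^T_X\circ\hat\mu^T_{NX}\circ(\kappa^T_{TX}\circ\hT\kappa^T_X)^{-1}.\]
The right-hand sides are composites of $\hS$-homomorphisms. Since $\bN$ is full, $\eta^T_X$ and $\mu^T_X$ are $S$-homomorphisms. Hence $T'$ lifts the monad $T$, and corresponds to a law $\lambda$.

Let $\ell'$ be the law covering $\lambda$. Both $\ell$ and $\ell'$ satisfy \eqref{key} for the same $T'$, so their liftings agree at every $\bN X$. In particular they agree at $\bN(Sa)$, which is isomorphic to the free algebra $\hS Na$. The formula for a law in Theorem~\ref{beckthm} now gives $\ell_{Na}=\ell'_{Na}$ for all $a$. Therefore $\ell=\ell'$, proving (a).

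\emph{The composite theory.} Put $U=TS$. The isomorphisms $\theta^{TS}_a$ extend to an isomorphism $\hT\hS\cong\widehat U$ of cocontinuous functors. It identifies $\theta^{TS}$ with $\kappa^U$, since it does so at the arities. By Lemma~\ref{cover}(1), the unit and multiplication of the composite monad $\hT\hS$ cover those of $U$. The same is true of the unit and multiplication of $\widehat U$. So the two monad structures agree, by Lemma~\ref{cover}(2) for the one-letter word $U$. This proves (b).

\emph{Nervousness.} Under this identification, the functor $\E^U\to\Ps^{\widehat U}$ is the functor
\[(\E^S)^{T'}\longrightarrow(\Ps^{\hS})^{\hT'}\]
induced by the monad functor $(\bN,\kappa^T)$. Indeed, for compatible actions $\alpha$ of $S$ and $\tau$ of $T$ on $X$, both give the action
\[N(\tau\circ T\alpha)\circ\theta^{TS}_X=N\tau\circ\kappa^T_X\circ\hT(N\alpha\circ\kappa^S_X).\]
By \eqref{key} and Lemma~\ref{transport} it is fully faithful. Its essential image consists of the algebras whose underlying $\hS$-algebra is in the essential image of $\bN$. As $S$ is nervous, these are the algebras whose underlying presheaf is a nerve. This proves (c).
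\end{proof}

For $\F\subset\Set$ we recover Cheng's comparison of monads, profunctors and factorisation systems. For any eleutheric arities the theorem applies to all pairs of nervous monads. Here is an example in which only one factor has arities.

\begin{example}
Take the arities $\Delta_0$ in directed graphs. Let $S$ be the monad for involutive graphs and $T$ the free category monad. Reversal of paths lifts $T$ to involutive graphs, and the $TS$-algebras are dagger categories. Theorem~\ref{main} exhibits their theory as the composite $\cT\otimes\cS$, where $\cT$ is the simplex category, and shows that $TS$ is nervous.

The monad $TS$ does not have arities. For $X=(\bullet\to\bullet\leftarrow\bullet)$, the path that follows one edge and then reverses the other is an edge of $TSX$. It comes from no $TS[n]$, because a map $[n]\to X$ meets at most one edge.
\end{example}

The theorem extends to more factors. Recall from \cite{iterated} that a \textbf{distributive series} consists of laws $\lambda_{ij}\colon T_iT_j\to T_jT_i$ for $i>j$, such that for $i>j>k$ the two composites $T_iT_jT_k\to T_kT_jT_i$ agree. This is the Yang--Baxter equation.

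\begin{corollary}
Let $T_1,\dots,T_{n-1}$ have arities, and let $T_n$ be nervous. Covering is a bijection between distributive series on these monads and distributive series on their theories. The composite $T_1\cdots T_n$ is nervous, with theory $\cT_1\otimes\dots\otimes\cT_n$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} matches each $\lambda_{ij}$ with a law $\ell_{ij}$. The map $\theta^{T_kT_jT_i}$ is invertible at the arities, so the Yang--Baxter equation passes from monads to theories by Lemma~\ref{cover}.

Conversely, this equation says that for each $T_i$-algebra $X$ the map $\lambda_{jk}\colon T_jT_kX\to T_kT_jX$ is a homomorphism of the lifted $T_i$-algebras, and similarly for $\ell_{jk}$. By \eqref{key}, the maps $\theta^{T_jT_k}_X$ and $\theta^{T_kT_j}_X$ are isomorphisms of $\hT_i$-algebras. They conjugate the component of $\ell_{jk}$ at $NX$ to the nerve of the component of $\lambda_{jk}$ at $X$. As $T_i$ is nervous, the equation passes back.

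Finally, $T_1\cdots T_{n-1}$ has arities, since $\theta^{T_1\cdots T_{n-1}}$ is invertible. The induced law of $T_n$ over it is covered by the corresponding composite of the $\ell_{nj}$. The last assertion follows from Theorem~\ref{main} by induction.
\end{proof}

\section{Necessity of arities}\label{necessity}

In this section we assume that the unit of $\V$ is terminal, that $\E$ has finite coproducts, and that its initial object $0$ is an arity. The assumption on $\V$ holds for ordinary categories and for every cartesian base. It ensures that $-+X$ is an enriched functor.

The idea is to test the outer monad by adding constants to the inner one. For a monad $S$ and an object $X$, let $S_X=S(-+X)$ be the usual monad whose algebras are $S$-algebras $Y$ equipped with an arrow $e\colon X\to Y$. When $S$ is the identity, this is the \textbf{exception monad} $-+X$. A lifting of $T$ to $S$-algebras gives a lifting to $S_X$-algebras, on equipping $TY$ with $\eta^T_Y\circ e$.

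\begin{lemma}\label{constants}
If $S$ is nervous, so is $S_X$.
\end{lemma}

\begin{proof}
Put $R=S_X$, and let $W$ be an $\hR$-algebra with underlying presheaf $NY$. Its restriction along $\hS\to\hR$ comes from a unique $S$-algebra structure on $Y$. Since $\bN(Ra)$ is the free $\hR$-algebra on $Na$, the action of $W$ is determined by the maps
\[\E(a,Y)\cong\Ps^{\hR}(\bN(Ra),W)\to\Ps^{\hS}(\bN(Ra),\bN Y)\cong\E^S(Ra,Y)\cong\E(a,Y)\times\E(X,Y).\]
These are natural in $a$. The first component is the identity, by the unit law. By naturality with respect to $0\to a$, the second factors through the terminal object $\E(0,Y)$. So it is constant at an arrow $e\colon X\to Y$ independent of $a$. These are exactly the maps that define the action of $\bN(Y,e)$, so $W=\bN(Y,e)$.

For $R$-algebras $(Y,e)$ and $(Y',e')$, both $\E^R(Y,Y')$ and $\Ps^{\hR}(\bN Y,\bN Y')$ are subobjects of
\[\E^S(Y,Y')\cong\Ps^{\hS}(\bN Y,\bN Y').\]
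The first is contained in the second, and is the equaliser of $h\mapsto he$ and the constant map at $e'$. These two maps also agree on the second subobject, by compatibility with the actions at $a=0$. The subobjects are therefore equal, and $\bN$ is fully faithful.
\end{proof}

Say that \textbf{the comparison theorem holds for $(S,T)$} if conclusions (a)--(c) of Theorem~\ref{main} hold.

\begin{theorem}\label{necessary}
Let $S$ and $T$ be nervous, and suppose that there is a distributive law of $S$ over $T$. The following are equivalent.
\begin{enumerate}
\item $T$ has arities on $S$-algebras.
\item The comparison theorem holds for $(S_X,T)$ for every $X$.
\item For every $X$ and every arity $a$, the presheaf $(\cT\otimes\cS_X)(-,a)$ is a nerve.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $S_X$-algebra is an $S$-algebra, so (1) implies (2) by Lemma~\ref{constants} and Theorem~\ref{main}. The given law induces a law of $S_X$ over $T$, so (2) implies (3) by conclusion (b). Finally
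\[(\cT\otimes\cS_X)(-,0)\cong\hT N(SX).\]
If this is a nerve, then $\kappa^T_{SX}$ is invertible by Lemma~\ref{nerveiso}. Thus (3) implies (1).
\end{proof}

\begin{corollary}\label{iff}
For a nervous monad $T$, the following are equivalent.
\begin{enumerate}
\item $T$ has arities.
\item The comparison theorem holds for $(S,T)$ for every nervous monad $S$.
\item The comparison theorem holds for $(S,T)$ for every exception monad $S$.
\end{enumerate}
In particular, it holds for all pairs of nervous monads exactly when every nervous monad has arities.
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives (1)$\Rightarrow$(2). The identity monad is nervous and distributes over $T$. Applying Lemma~\ref{constants} and Theorem~\ref{necessary} to it gives (2)$\Rightarrow$(3)$\Rightarrow$(1).
\end{proof}

\section{Non-examples}\label{nonexamples}

We now see what goes wrong when the outer monad is merely nervous. All the monads here are on $\Set$. They are nervous for $\F_n$ whenever $n\geq2$, by Example~\ref{exs}(3). In the first two examples the arities are $\F_2$.

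\begin{example}[A law of monads with no law of theories]
Let $T$ be free on a binary operation $+$, and let $S$ adjoin a constant $*$. Then $S$ distributes over $T$. Suppose that the theories had a composite $\cU$. Consider
\[\sigma=(x,*)\in\cS(2,1),\qquad \tau=x+y\in\cT(1,2).\]
The restrictions of $\tau\sigma\in\cU(2,2)$ along the two maps $1\to2$ are $\tau$ and $*$. For the second, note that $*$ factors through $0$ in $\cS$, and that $\cT(0,2)$ is a singleton. Hence $\theta^{TS}_2$ sends $\tau\sigma$ to the pair $(x+y,\,*)$, which involves three elements of $S2$. But $\tau\sigma$ factors as an arrow $2\to c$ of $\cT$ followed by an arrow $c\to2$ of $\cS$, with $c\leq2$. So its image can involve at most two elements, a contradiction.
\end{example}

\begin{example}[A law of theories with no law of monads]
Let $S=T$ be presented by
\[x+x=x,\qquad x+y=y+x,\qquad x+(x+y)=x+y.\]
Write $P$ for the non-empty finite powerset monad. Taking the set of variables of a term gives a monad map $T\to P$, which is bijective at $0,1,2$.

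There is no law $\lambda\colon ST\to TS$, by the argument of Plotkin (see \cite{vw,zm}). Write $\vee$ for the operation of $S$. Let $\sigma\in S\{x,y,z,w\}$ be any variable of the $T$-term $\lambda((x+y)\vee(z+w))$. Substituting $z=x$ and $w=y$, a unit axiom shows that the variables of $\sigma$ lie in $\{x,z\}$ or in $\{y,w\}$. Substituting $z=y$ and $w=x$ shows that they lie in $\{x,w\}$ or in $\{y,z\}$. So $\sigma$ has just one variable. But substituting $y=x$ and $w=z$, the other unit axiom shows that $\sigma$ becomes $x\vee z$, which has two.

On the other hand, the theories do have a composite. The coend $\cU(b,a)=(\cT\otimes\cS)(b,a)$ is the set of $b$-tuples $p=(p_i)$ in $PPa$ whose union has at most two elements. Indeed, each class in the coend has a representative, unique up to isomorphism, whose middle object is this union. On $PPa$ put
\[\{u\}*\{v\}=\{u\cup v\},\qquad q*q'=q\cup q'\ \text{ if $q,q'$ are not both singletons}.\]
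For $p\in\cU(b,a)$ let $\Phi_p\colon PPb\to PPa$ preserve binary unions, send $\{\{i\}\}$ to $p_i$, and, if $b=2$, send $\{\{0,1\}\}$ to $p_0*p_1$. Define composition by $(p\circ q)_j=\Phi_p(q_j)$. The size condition is preserved: either all $p_i$ are singletons and $\Phi_p$ does not increase cardinality, or all values of $\Phi_p$ lie in $\bigcup p_i$.

We claim that $\Phi_p(q*q')=\Phi_p(q)*\Phi_p(q')$ whenever $q\cup q'$ has at most two elements. If one of $q,q'$ contains the other, both sides are unions. Otherwise $q,q'$ are distinct singletons and $q*q'=\{\{0,1\}\}$. The claim then reduces to commutativity of $*$ and the identity $p_i*(p_0*p_1)=p_0*p_1$, which are immediate. Thus $\Phi_{p\circ q}=\Phi_p\Phi_q$, and $\cU$ is a category with identities $(\{\{i\}\})_i$.

The tuples of singletons form a copy of $\cS$, and the tuples of sets of singletons form a copy of $\cT$. Composition induces our identification $\cT\otimes\cS\cong\cU$, so this is a factorisation system. The composite is not even a theory, since $\cU(2,2)\to\cU(1,2)^2$ is not surjective.
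\end{example}

One might hope to remove these failures by adjusting the definition of a law of theories, or by allowing a few more arities. The next theorem rules out any adjustment under which a law is determined by its components at the arities and its composite theory.

\begin{theorem}\label{invisible}
There are monads $S,T$ on $\Set$, presented by finitely many operations of arity at most two and finitely many equations in at most two variables, with the following property. For every $n\geq2$ there are distinct laws $\lambda^0,\lambda^1\colon ST\to TS$ whose components, and whose composite multiplications, agree at every set with at most $n$ elements. In particular they give the same composite $\F_n$-theory, with the same maps from $\cS$ and $\cT$.
\end{theorem}

The idea is to give $S$ an operation that imitates the operation of $T$, so that a decision about a term can be postponed until substitution has made the term deep. This recalls the degenerate laws for non-empty lists in \cite{mm}. A related phenomenon, that the rules for distributing generators need not axiomatise a composite, was found in \cite{rzhe}.

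\begin{proof}
\emph{The monads.} Let $T$ be free on a binary operation $+$, so that $TX$ consists of binary trees with leaves labelled in $X$. We regard $X$ as a subset of $TX$, and call the other trees \emph{compound}. Let $h(t)$ be the length of a longest branch of $t$, so that $h=0$ on $X$. A \emph{comb} is a tree $(\cdots(a_0+a_1)+\cdots)+a_n$ with all $a_i\in X$.

Let $S$ have a constant $0$, unary operations $m,s$, and binary operations $p,d,r$, subject to
\begin{gather*}
m(w)=w\quad\text{for $w$ each of }\ 0,\ s(x),\ p(x,y),\ d(x,y),\ r(x,y),\\
d(x,x)=d(m(x),y)=d(y,m(x))=0,\qquad r(0,x)=r(x,0)=0.
\end{gather*}
Call the values of $m$ \emph{marked}. Let $\delta(x_0,\dots,x_n)$ be the product under $r$ of all the terms $d(x_i,x_j)$ with $i<j$, in some fixed order and bracketing. In any $S$-algebra, $\delta$ vanishes if two of its arguments are equal or one of them is marked.

\emph{The liftings.} Let $X$ be an $S$-algebra and $\varepsilon\in\{0,1\}$. For $t\in TX$, let $|t|\in X$ be the result of evaluating $t$ with $p$ in place of $+$. Extend the operations of $X$ to $TX$ as follows. When at least one argument is compound, put
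\[m(t)=t,\qquad p(t,t')=t+t',\qquad d(t,t')=r(t,t')=0,\]
\[s(t)=\begin{cases}
s(|t|)&\text{if }h(t)<n,\\
\delta(a_0,\dots,a_n)&\text{if $\varepsilon=1$ and $t$ is a comb with leaves }a_0,\dots,a_n,\\
0&\text{otherwise.}
\end{cases}\]
The new values of the operations are compound trees or marked elements of $X$, and $m$ fixes them all. The equations for $d$ and $r$ with a compound argument hold by definition. So $TX$ is an $S$-algebra in which every compound tree is marked. This structure is natural in $X$, and $\eta^T_X$ is a homomorphism.

We must check that $\mu\colon TTX\to TX$ is a homomorphism. It preserves $0$, and the operations on arguments in $TX\subset TTX$. It preserves $m,p,d,r$ in the remaining cases, because it preserves $+$ and takes compound trees to compound trees. For $s$, let $u\in TTX$ be compound, with leaves labelled by trees $t_i\in TX$, and put $t=\mu u$.

Suppose first that $h(u)\geq n$. Then $h(t)\geq n$, and $u$ has at least $n+1$ leaves. So $t$ is a comb exactly when $u$ is a comb and all the $t_i$ are in $X$. In that case $\mu s(u)=s(t)$ by definition. Otherwise $s(t)=0$, while $\mu s(u)$ is either $0$ or a value of $\delta$ with a compound, hence marked, argument. So it too is $0$.

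Now suppose that $h(u)<n$. Then $\mu s(u)=s(w)$, where $w=|u|\in TX$. The tree $w$ is obtained from $t$ as follows: for each maximal compound subtree $v$ of $u$ whose labels all lie in $X$, contract $\mu v$ to the single marked leaf $|\mu v|$. In particular $|w|=|t|$ and $h(w)\leq h(t)$. If $h(t)<n$, it follows that $s(w)=s(|t|)=s(t)$. If $w=t$ there is nothing to prove.

In the remaining case $h(t)\geq n>h(u)$, and some $\mu v$ has been contracted. A longest branch of $t$ passes through a compound $t_i$, so it survives in $w$ and $h(w)\geq n$. As $w$ has a marked leaf, $s(w)=0$. Also $t$ has the disjoint compound subtrees $\mu v$ and $t_i$, so it is not a comb, and $s(t)=0$.

Thus we have two liftings of the monad $T$, and hence laws $\lambda^0$ and $\lambda^1$.

\emph{The laws are distinct.} Take $X=\{0,1,g_0,\dots,g_n\}$. Put $m(1)=r(1,1)=1$ and $d(g_i,g_j)=1$ for $i\neq j$, and let all other values of all operations be $0$. This is an $S$-algebra with $\delta(g_0,\dots,g_n)=1$. The two liftings therefore differ at the comb on $g_0,\dots,g_n$.

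\emph{They agree on small sets.} Let $Y$ have at most $n$ elements. Every element of $SY$ is a generator or is marked. So among any $n+1$ elements, two are equal or one is marked, and $\delta$ vanishes identically on $SY$. The two $S$-algebra structures on $TSY$ are thus equal. By Theorem~\ref{beckthm}, this structure determines both $\lambda_Y$ and the multiplication $TSTSY\to TSY$.
\end{proof}

By Cheng's theorem, the theories of these monads over all of $\F$ do detect every distributive law. We have shown that no bounded part of $\F$ will do.

\section{Decompositions of Lawvere theories}\label{decomp}

We return to $\F\subset\Set$. In \cite{cheng} both factors of a factorisation system are assumed to be Lawvere theories, and it is deduced that the composite is one. Here we reverse the implication. Call a monad $U$ on $\Set$ \textbf{consistent} if $\eta_2$ is injective. In that case every $\eta_X$ is injective; otherwise every $UX$ has at most one element.

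\begin{theorem}\label{converse}
Let $\cU$ be the theory of a finitary monad $U$. Let $\cS\to\cU\leftarrow\cT$ be a factorisation system over $\F$, where $\cS$ and $\cT$ are arbitrary pretheories.
\begin{enumerate}
\item If both functors are faithful, then $\cS$ and $\cT$ are theories. So the factorisation system comes from a distributive law between finitary monads, with composite $U$.
\item If $U$ is consistent, then $\cS\to\cU$ is faithful and $\cT(m,n)\to\cU(m,n)$ is injective for $n\geq1$. Both $\cS$ and the image of $\cT$ are theories.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Regard $\cS$ and $\cT$ as subcategories of $\cU$, where $\cU(m,n)=(Un)^m$. Put $Sn=\cS(1,n)$ and $Tn=\cT(1,n)$. Precomposing with maps $1\to m$ gives $\cS(m,n)\subseteq(Sn)^m$ and $\cT(m,n)\subseteq(Tn)^m$. We must prove equality. For $m=0$ this is clear, as the unique arrow comes from $\F$.

If $U$ is inconsistent, every hom-set of $\cU$ has at most one element. Only the arrows $m\to0$ with $m\geq1$ can fail to come from $\F$. A subcategory containing the image of $\F$ and one of these arrows contains them all, so equality holds.

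Let $U$ be consistent. An arrow $s\in\cS(k,n)$ is in particular a function $k\to Sn$. For $t\in Tk$, the element $U(s)(t)\in U(Sn)$ depends only on the class of $(t,s)$ in the coend. So there is a well-defined function
\[\iota\colon Un\to U(Sn),\qquad \iota(s\circ t)=U(s)(t).\]
Taking one factor to be an identity gives
\[\iota(a)=\eta_{Sn}(a)\quad(a\in Sn),\qquad\iota(t)=U(j)(t)\quad(t\in Tn),\]
where $j\colon n\to Sn$ is the injection of the variables.

Let $a\in(Sn)^m$, and factor it as $s\circ t$ with $t\in\cT(m,k)$ and $s\in\cS(k,n)$. Then $\eta(a_i)=U(s)(t_i)$ for each $i$. Suppose that $a_i$ is not in the image of the function $s$. The characteristic function $\chi\colon Sn\to2$ of $\{a_i\}$ then agrees with the constant function $0$ on that image. Hence
\[\eta(1)=U(\chi s)(t_i)=U(0s)(t_i)=\eta(0),\]
contradicting consistency. So $a=s\circ f$ for some $f\colon m\to k$ in $\F$, and $a\in\cS(m,n)$.

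Next let $t\in(Tn)^m$ with $n\geq1$, and factor it as $s\circ t'$ with $t'\in\cT(m,k)$. Then $U(j)(t_i)=U(s)(t'_i)$. Choose a retraction $\rho\colon Sn\to n$ of $j$. Applying $U(\rho)$ gives $t=(\rho s)\circ t'$, where $\rho s\colon k\to n$ is in $\F$. So $t\in\cT(m,n)$.

Finally let $t\in(T0)^m$ with $m\geq1$, and write $!\colon0\to1$ for the arrow of $\F$. By the previous case, $!\circ t$ lies in $\cT(m,1)$. The first component $t_1\in\cT(1,0)$ satisfies $t_1\circ{!}=1_0$. So $t=t_1\circ(!\circ t)$ lies in $\cT$.

Thus both factors are theories. The last assertion of (1) follows from Theorem~\ref{main} and the equivalence between Lawvere theories and finitary monads.

(2) Let $\cS'$ and $\cT'$ be the images in $\cU$. The bijection $\cT\otimes\cS\to\cU$ factors through each of $\cT\otimes\cS'$, $\cT'\otimes\cS$ and $\cT'\otimes\cS'$ by a surjection. So all three map bijectively to $\cU$. By (1), $\cS'$ and $\cT'$ are theories. Put $Sn=\cS'(1,n)$, and let $j$ and $\rho$ be as above. For $n\geq1$ the map
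\[\cT(m,n)\to(\cT\otimes\cS')(m,n)=\int^k\cT(m,k)\times(Sn)^k,\qquad t\mapsto[t,j],\]
has the left inverse $[t,s]\mapsto(\rho s)\circ t$. So $\cT(m,n)\to\cU(m,n)$ is injective.

For $\cS$ we use the maps $\psi_k\colon(Uk)^m\to U(k^m)$ given by the iterated strength of $U$, taken from left to right. They are natural in $k$, and send $(\eta x_1,\dots,\eta x_m)$ to $\eta(x_1,\dots,x_m)$. An arrow $s\in\cS(k,n)$ gives a function $s_*\colon k^m=\F(m,k)\to\cS(m,n)$ by composition. Naturality of $\psi$ shows that
\[(\cT'\otimes\cS)(m,n)\to U(\cS(m,n)),\qquad[t,s]\mapsto U(s_*)(\psi_kt),\]
is well defined. It sends $[1_m,s]$ to $\eta(s)$. Since $\eta$ is injective, so is $\cS(m,n)\to(\cT'\otimes\cS)(m,n)\cong\cU(m,n)$. Hence $\cS\cong\cS'$.
\end{proof}

\begin{remark}
Both restrictions in (2) are needed. For the first, let $\cS=\cU$ be the theory of pointed sets. Let $\cT$ be $\F$ with an extra idempotent $z$ on $0$, absorbed by every arrow $0\to k$ with $k\geq1$, and map $z$ to the identity of $\cU$. Since $\cS(1,n)$ is non-empty, $z$ becomes equal to the identity in the coend, and $\cT\otimes\cS\cong\cU$. But $\cT(0,0)$ has two elements.

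For the second, let $\cS=\cU$ be the theory with all hom-sets singletons. Let $\cT(m,n)$ consist of the non-empty sets of functions $m\to n$, composed elementwise. Then $(\cT\otimes\cS)(m,n)\cong\cT(m,1)$ is a singleton. But $\cT(2,2)$ has $15$ elements and $\cT(1,2)^2$ has $9$, so $\cT$ is not a theory.
\end{remark}

\section{Future work}\label{future}

Two questions are left open by these results.

\begin{itemize}
\item Theorem~\ref{main} holds over any of our bases and for any arities, but the proof of necessity uses constants. We do not know whether conditions (1) and (2) of Corollary~\ref{iff} remain equivalent when the initial object is not an arity, or over a base such as abelian groups.
\item By Theorem~\ref{converse}, finding the decompositions of a Lawvere theory is a question about its subcategories alone. This may help with Cheng's problem of deciding which theories are irreducible.
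\end{itemize}

\end{document}
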